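# A short proof of the existence of normalized solutions for the $(2,q)$-Laplacian between the mass-critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldelli and Ikoma determined when the $(2,q)$-Laplacian energy, with a power lying between the two mass-critical exponents, has a minimizer of prescribed mass. We give a short proof of their theorem. By dilating a cut-off of a function and averaging over the position of the cut-off, we bound the mass outside a ball in terms of the excess energy. This one inequality gives compactness both above and at the threshold. We also give short proofs of their theorems on local minimizers and mountain pass solutions.

*2020 Mathematics Subject Classification:* 35J20, 35J60, 35A15.

## 1. Introduction

We study pairs $(\lambda,u)$ that solve

$$-\Delta u-\Delta_q u+\lambda u=\alpha|u|^{p-2}u\quad\text{in }\mathbf R^N \tag{1.1}$$

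and have prescribed mass $\|u\|_2^2=m$. Throughout, $N\ge1$, $q>2$, $m>0$, $\alpha>0$ and

$$p_2<p<p_q,\qquad\text{where } p_r:=r\Big(1+\frac2N\Big). \tag{1.2}$$

Such solutions are the critical points of

$$E_\alpha(u):=\Psi(u)-\frac\alpha p\|u\|_p^p,\qquad \Psi(u):=\frac12\|\nabla u\|_2^2+\frac1q\|\nabla u\|_q^q,$$

on the set

$$S_m:=\{u\in X:\|u\|_2^2=m\},\qquad X:=\{u\in H^1(\mathbf R^N):|\nabla u|\in L^q(\mathbf R^N)\}.$$

Exponents outside the range (1.2) were studied by Baldelli and Yang [2]. Within it, Ding, Ji and Pucci [7] found minimizers of large mass when $q<N$, for general nonlinearities. Huang, Luo and Wang [9] treated a weighted problem without translation invariance. Baldelli and Ikoma [1] then covered all $N\ge1$ and $q>2$, including the threshold case, and also found solutions of positive energy. The three theorems below are theirs. The contribution of this note lies in the proofs.

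### Main Results

The main theorem concerns $e_\alpha(m):=\inf_{S_m}E_\alpha$. Set

$$\alpha_0=\alpha_0(m):=\inf_{u\in S_m}\frac{p\,\Psi(u)}{\|u\|_p^p}. \tag{1.3}$$

**Theorem 1.1** ([1, Theorem 1.1]). *The number $\alpha_0$ is positive, and the following hold.*

*(i) If $\alpha>\alpha_0$, then $e_\alpha(m)<0$ and every minimizing sequence is relatively compact in $X$ up to translations. In particular, $e_\alpha(m)$ is attained.*

*(ii) If $\alpha=\alpha_0$, then $e_\alpha(m)=0$ and it is attained.*

*(iii) If $\alpha<\alpha_0$, then $e_\alpha(m)=0$ and it is not attained.*

*Every minimizer solves (1.1) with some $\lambda>0$, and is either everywhere positive or everywhere negative. For $\alpha\ge\alpha_0$ there is a radial minimizer.*

The proof in [1] has three separate parts.

- For (i), it proves weak and strict subadditivity of $e_\alpha$, excludes vanishing by Lions' lemma, and excludes dichotomy by splitting the sequence.
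- For (ii), it solves an auxiliary scale-invariant problem by symmetrization, distinguishing $p\le2^*$ from $p>2^*$ and $N=1$ from $N\ge2$.
- For the signs of $u$ and $\lambda$, it obtains $C^{2,\gamma}$ regularity from the theorems of Serrin and Lieberman and from $W^{2,p}$ and Schauder theory. It then applies the strong maximum principle and the Pohozaev identity.

We replace the first two parts by one estimate, valid on bounded subsets of $S_m$ for $R\ge1$:

$$\Big[1-\Big(\frac{Q_R(u)}m\Big)^{2/N}\Big]\Psi(u)\le E_\alpha(u)-e_\alpha(m)+\frac CR,\qquad Q_R(u):=\sup_{y\in\mathbf R^N}\int_{B_R(y)}u^2. \tag{1.4}$$

Thus an almost minimizer for which $\Psi(u)$ is not small has almost all its mass in one ball. In the third part, the sign of $\lambda$ follows by differentiating the dilation inequality behind (1.4), and the sign of $u$ follows from a truncation argument and an explicit barrier. Beyond basic facts on Sobolev spaces, the proof quotes only the Gagliardo–Nirenberg inequality and, for the last assertion, the Pólya–Szegő inequality.

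The ingredients of (1.4) have earlier sources. The dilation is the one used for strict subadditivity in [7, Section 3] and [1, Section 3]. Averaging a localized energy over all translations is an idea of Lieb [12], who derived a nonvanishing lemma from it. The use of Lévy's concentration function $Q_R$ to obtain tightness follows Lions [14]. Dietze and Nam [6] give a different simplification of concentration-compactness, for the critical Sobolev inequality.

We next turn to solutions of positive energy. Put $K(u):=\|\nabla u\|_2^2+\|\nabla u\|_q^q$.

**Theorem 1.2** ([1, Theorem 1.3]). *There are $\rho>0$ and $\alpha_0'\in(0,\alpha_0)$ such that, for $\alpha\in[\alpha_0',\alpha_0]$,*

$$\bar e_\alpha(m):=\inf\{E_\alpha(u):u\in S_m,\ K(u)>\rho\}$$

*is attained by a positive radial solution of (1.1) with $\lambda>0$. This solution has the least energy among all critical points of $E_\alpha|_{S_m}$. The map $\alpha\mapsto\bar e_\alpha(m)$ is strictly decreasing on $[\alpha_0',\alpha_0]$ and vanishes at $\alpha_0$.*

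**Theorem 1.3** ([1, Theorem 1.5]). *Let $\alpha\ge\alpha_0'$ and assume:*

*(A) for $\lambda=0$, equation (1.1) has no radial solution $u\in X$ with $0<\|u\|_2^2\le m$.*

*Then (1.1) has a positive radial solution $u\in S_m$ with $\lambda>0$. It satisfies $E_\alpha(u)>\bar e_\alpha(m)$ if $\alpha\le\alpha_0$, and $E_\alpha(u)>0$ if $\alpha>\alpha_0$.*

The proofs in [1] build on [10, 11]. They use Ekeland's principle, almost everywhere convergence of gradients and an augmented functional. We avoid these tools by working with symmetric decreasing functions in the $L^2$-ball. The use of the ball goes back to Bieganowski and Mederski [3]. For Theorem 1.3 we deform paths by one step of the convex–concave iteration known from numerical analysis [8, 17]. This takes the place of a general minimax theorem on convex sets such as Szulkin's [16]. The zero-mass results of [1], which examine when (A) holds, are neither used nor reproved here.

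Section 2 collects the basic inequalities. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Appendix A treats regularity, positivity and the Pohozaev identity. The full proof of Theorem 1.1 consists of Sections 2 and 3 and Lemma A.1.

### Notation

We write $r^*:=Nr/(N-r)_+$ and $p':=p/(p-1)$. The ball with center $y$ and radius $R$ is $B_R(y)$, and $B_R:=B_R(0)$. The symmetric decreasing rearrangement of $|u|$ is $u^*$. We set

$$D_m:=\{u\in X:\|u\|_2^2\le m\},\qquad D_m^*:=\{u\in D_m:u=u^*\}.$$

A solution of (1.1) is a function $u\in X$ with $E_\alpha'(u)\varphi+\lambda\int u\varphi=0$ for all $\varphi\in X$. The constant $C$ may change from line to line.

## 2. Preliminaries

The space $X$ is reflexive under the norm $\|u\|_X:=\|u\|_{H^1}+\|\nabla u\|_q$, and $2\Psi\le K\le q\Psi$.

The Gagliardo–Nirenberg inequality [15] states the following. If $r\ge2$, $2<s<r^*$, $u\in L^2$ and $|\nabla u|\in L^r$, then

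$$\|u\|_s^s\le C\|\nabla u\|_r^{r\gamma}\,\|u\|_2^{s-r\gamma},\qquad \gamma:=\frac{s-2}{p_r-2}. \tag{2.1}$$

Here $0<r\gamma<s$. Since $p_r<r^*$, the choice $s=p_r$, $\gamma=1$ is allowed. In particular, $X$ embeds continuously in $L^s$ for $2\le s\le p_q$, a range containing $p$ and $q$.

Rearrangement preserves $L^s$ norms. The Pólya–Szegő inequality (see [4]) states that $\|\nabla u^*\|_r\le\|\nabla u\|_r$ for $u\in W^{1,r}(\mathbf R^N)$ and $1<r<\infty$. Hence

$$\Psi(u^*)\le\Psi(u),\qquad E_\alpha(u^*)\le E_\alpha(u)\qquad\text{for }u\in X. \tag{2.2}$$

**Lemma 2.1.** *There are $0<a<1<b$ and $C>0$ such that*

$$\|u\|_p^p\le C\min\{\Psi(u)^a,\Psi(u)^b\}\le C\,\Psi(u)\qquad\text{for }u\in D_m. \tag{2.3}$$

*The sublevel sets of $E_\alpha$ in $D_m$ are bounded in $X$, and $-\infty<e_\alpha(m)\le0$.*

**Proof.** For $r\in[2,q]$ we have $\|\nabla u\|_r^r\le K(u)\le q\Psi(u)$. If also $p<r^*$, then (2.1) gives

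$$\|u\|_p^p\le C\,\Psi(u)^{(p-2)/(p_r-2)}\qquad\text{on }D_m.$$

The choice $r=q$ gives an exponent $a<1$. By (1.2), $p=p_{r_0}<r_0^*$ for some $r_0\in(2,q)$. Any $r$ slightly smaller than $r_0$ satisfies $p_r<p<r^*$ and gives an exponent $b>1$.

The bound $E_\alpha\ge\Psi-C\Psi^a$ shows that sublevel sets are bounded and that $e_\alpha(m)>-\infty$. Finally, if $u\in S_m$, then $u_t:=t^{N/2}u(t\,\cdot)\in S_m$ and $E_\alpha(u_t)\le\Psi(u_t)\to0$ as $t\to0$. ∎

## 3. Minimizers with nonpositive energy

Fix $\alpha>0$, write $e:=e_\alpha(m)$, and set

$$F(u):=E_\alpha(u)-\frac em\|u\|_2^2.$$

**Lemma 3.1.** *Every $u\in D_m$ satisfies*

$$F(u)\ge\Big[1-\Big(\frac{\|u\|_2^2}m\Big)^{2/N}\Big]\Psi(u). \tag{3.1}$$

**Proof.** We may assume $u\ne0$. Let $t:=(\|u\|_2^2/m)^{1/N}\le1$. Then $u(t\,\cdot)\in S_m$, so

$$\frac em\|u\|_2^2=t^Ne\le t^NE_\alpha(u(t\,\cdot))=\frac{t^2}2\|\nabla u\|_2^2+\frac{t^q}q\|\nabla u\|_q^q-\frac\alpha p\|u\|_p^p\le E_\alpha(u)-(1-t^2)\Psi(u).\qquad∎$$

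**Proposition 3.2.** *For each $M>0$ there is $C>0$ such that (1.4) holds for all $R\ge1$ and all $u\in S_m$ with $\|u\|_X\le M$.*

**Proof.** Put $\theta:=1-(Q_R(u)/m)^{2/N}\in[0,1]$ and $G:=F-\theta\Psi$. We must show that $G(u)\ge-C/R$. The functional $G$ has the form

$$G(w)=\int g(w,\nabla w),\qquad |g(s,\xi)|\le C\big(s^2+|s|^p+|\xi|^2+|\xi|^q\big),$$

with $C$ independent of $\theta$. For $y\in\mathbf R^N$ let

$$u_y(x):=\min\{1,(R-|x-y|)_+\}\,u(x).$$

Since $\|u_y\|_2^2\le Q_R(u)$, Lemma 3.1 gives $G(u_y)\ge0$.

The function $u_y$ equals $u$ in $B_{R-1}(y)$ and vanishes outside $B_R(y)$. On the shell between them, $|u_y|\le|u|$ and $|\nabla u_y|\le|\nabla u|+|u|$. Therefore

$$0\le G(u_y)\le\int_{B_R(y)}g(u,\nabla u)+C\int_{B_R(y)\setminus B_{R-1}(y)}H,$$

where $H:=u^2+|u|^p+|u|^q+|\nabla u|^2+|\nabla u|^q$. Integrating the right-hand side over $y\in\mathbf R^N$ gives, by Fubini's theorem,

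$$0\le|B_R|\,G(u)+C\,|B_R\setminus B_{R-1}|\,\|H\|_1.$$

Now $|B_R\setminus B_{R-1}|\le N|B_R|/R$, and $\|H\|_1$ is bounded in terms of $M$. Hence $G(u)\ge-C/R$. ∎

**Corollary 3.3.** *Let $u_n\in S_m$ satisfy $E_\alpha(u_n)\to e$ and $\liminf_n\Psi(u_n)>0$. Then $(u_n)$ is relatively compact in $X$ up to translations. In particular, $e$ is attained.*

**Proof.** The sequence is bounded by Lemma 2.1, so (1.4) gives

$$\lim_{R\to\infty}\liminf_{n\to\infty}Q_R(u_n)=m.$$

After translations, there is thus a fixed ball $B_{R_0}$ that carries more than half of the mass of $u_n$ for all large $n$.

Let $0<\varepsilon<m/2$. For some $R$ and all large $n$, there is a ball of radius $R$ in which $u_n$ has mass greater than $m-\varepsilon$. This ball must meet $B_{R_0}$, so it lies in $B_{R_0+2R}$. By Rellich's theorem, the weak limit $u$ of any weakly convergent subsequence satisfies $\|u\|_2^2\ge m-\varepsilon$.

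As $\varepsilon$ is arbitrary, $u\in S_m$. Along the subsequence, $u_n\to u$ in $L^2$, and hence in $L^p$ by (2.1). Consequently

$$\Psi(u_n)\to e+\frac\alpha p\|u\|_p^p\le\Psi(u).$$

Both terms of $\Psi$ are weakly lower semicontinuous, so $\|\nabla u_n\|_r\to\|\nabla u\|_r$ for $r=2,q$. Uniform convexity of $L^r$ gives $u_n\to u$ in $X$. ∎

**Proof of Theorem 1.1.** By (2.3), $\alpha_0>0$. By (1.3) and $e\le0$, we have $e<0$ for $\alpha>\alpha_0$ and $e=0$ for $\alpha\le\alpha_0$.

(i) By (2.3), $|E_\alpha|\le C\Psi$ on $S_m$. Since $e<0$, Corollary 3.3 applies to every minimizing sequence.

(ii) Let $(u_n)$ be a minimizing sequence for (1.3). By (2.3),

$$\max\{\Psi(u_n)^{1-a},\Psi(u_n)^{1-b}\}\le C\,\frac{\Psi(u_n)}{\|u_n\|_p^p}\le C.$$

So $\Psi(u_n)$ is bounded and bounded away from zero. It follows that

$$E_{\alpha_0}(u_n)=\Psi(u_n)\Big(1-\frac{\alpha_0\|u_n\|_p^p}{p\,\Psi(u_n)}\Big)\to0=e,$$

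and Corollary 3.3 applies again.

(iii) If $\alpha<\alpha_0$, then $E_\alpha>0=e$ on $S_m$ by (1.3).

Now let $u$ be any minimizer. By the Lagrange multiplier rule it solves (1.1) for some $\lambda$. We have $F(u)=0$, while (3.1) gives

$$F(su)\ge(1-s^{4/N})\Psi(su)\qquad\text{for }0<s<1.$$

Dividing by $1-s$ and letting $s\uparrow1$ yields

$$\lambda m+2e=-F'(u)u\ge\frac4N\Psi(u)>0.$$

Since $e\le0$, we get $\lambda>0$.

The function $|u|$ is also a minimizer, so it too solves (1.1) with a positive multiplier. By Lemma A.1, $u$ is continuous and $|u|>0$ everywhere. Hence $u>0$ in $\mathbf R^N$ or $u<0$ in $\mathbf R^N$. Finally, $u^*$ is a radial minimizer by (2.2). ∎

## 4. Local minimizers with positive energy

This section and the next use the following standard compactness property.

**Lemma 4.1.** *A sequence in $D_m^*$ that is bounded in $X$ has a subsequence converging weakly in $X$ and strongly in $L^p$ to an element of $D_m^*$.*

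**Proof.** By Rellich's theorem and the bound in $L^{p_q}$, a subsequence converges weakly in $X$, almost everywhere, and in $L^p_{\rm loc}$. Its limit lies in $D_m^*$. Every $u\in D_m^*$ satisfies $u(x)^2\le m/|B_R|$ for $|x|>R$. So the tails are uniformly small:

$$\int_{|x|>R}u^p\le m\,(m/|B_R|)^{(p-2)/2}.\qquad∎$$

**Proof of Theorem 1.2.** Since $b>1$ in (2.3), we can fix $\rho>0$ such that, for $\alpha\le\alpha_0$ and $u\in D_m$,

$$K(u)\le\rho\quad\Longrightarrow\quad\alpha\|u\|_p^p\le\frac{K(u)}{Nq}\quad\Longrightarrow\quad E_\alpha(u)\ge\frac{K(u)}{2q}. \tag{4.1}$$

Let $u_0$ be a minimizer for $e_{\alpha_0}(m)=0$. Then $K(u_0)>\rho$ by (4.1). Put $\sigma:=\rho/(2Nq)$ and choose $\alpha_0'\in(0,\alpha_0)$ with $E_{\alpha_0'}(u_0)<\sigma$. For $\alpha\in[\alpha_0',\alpha_0]$, the set

$$U:=\{u\in D_m:E_\alpha(u)<\sigma,\ K(u)>\rho\}$$

is relatively open in $D_m$ and contains $u_0$. Moreover,

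$$U=\Big\{u\in D_m:E_\alpha(u)<\sigma,\ \frac\alpha p\|u\|_p^p\ge\frac\rho{2q}\Big\}. \tag{4.2}$$

Indeed, if $u\in U$, then $\frac\alpha p\|u\|_p^p=\Psi(u)-E_\alpha(u)>\rho/q-\sigma\ge\rho/(2q)$. If instead $K(u)\le\rho$, then $\frac\alpha p\|u\|_p^p\le\rho/(pq)<\rho/(2q)$ by (4.1).

By (4.2) and (2.2), there is a minimizing sequence for $\inf_UE_\alpha$ in $U\cap D_m^*$. Lemmas 2.1 and 4.1 give a limit $v\in D_m^*$ with $E_\alpha(v)\le\inf_UE_\alpha$, and $v\in U$ by (4.2).

Thus $v$ is a local minimizer of $E_\alpha$ on $D_m$. It therefore solves (1.1), with $\lambda=0$ unless $v\in S_m$. Lemma A.2 gives

$$\frac N2\lambda\|v\|_2^2=K(v)-NE_\alpha(v)>\rho-N\sigma>0.$$

Hence $\lambda>0$ and $v\in S_m$, and $v>0$ by Lemma A.1. Competitors for $\bar e_\alpha(m)$ outside $U$ have energy at least $\sigma$, so $E_\alpha(v)=\bar e_\alpha(m)$.

By Lemma A.2, every critical point $u$ of $E_\alpha|_{S_m}$ satisfies $K(u)\le\frac N2\alpha\|u\|_p^p$. By (4.1) this forces $K(u)>\rho$, so $E_\alpha(u)\ge E_\alpha(v)$.

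Finally, if $\alpha<\beta\le\alpha_0$, then $\bar e_\beta(m)\le E_\beta(v)<E_\alpha(v)=\bar e_\alpha(m)$. Also $0\le\bar e_{\alpha_0}(m)\le E_{\alpha_0}(u_0)=0$. ∎

## 5. A mountain pass solution

We give $D_m^*$ the metric

$$d(u,w):=\|\nabla(u-w)\|_2+\|\nabla(u-w)\|_q.$$

Applying (2.3) to $(u-w)/2$ shows that

$$\|u-w\|_p^p\le C\,K(u-w)\qquad\text{for }u,w\in D_m. \tag{5.1}$$

So convergence in $d$ implies convergence in $L^p$, and $E_\alpha$ and $K$ are continuous for $d$.

For $u\in D_m^*$, the functional

$$J_u(w):=\Psi(w)-\alpha\int u^{p-1}w$$

is continuous and strictly convex on the closed convex set $D_m$. It is coercive there by (2.3). Let $Tu$ be its unique minimizer on $D_m$.

**Lemma 5.1.** *The map $T$ has the following properties.*

*(i) $T(D_m^*)\subset D_m^*$.*

*(ii) $E_\alpha(Tu)\le E_\alpha(u)$, with equality only if $Tu=u$.*

*(iii) If $u_n,u\in D_m^*$ and $u_n\to u$ in $L^p$, then $d(Tu_n,Tu)\to0$.*

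*(iv) $Tu=u$ if and only if $u$ solves (1.1) with some $\lambda\ge0$ such that $\lambda(m-\|u\|_2^2)=0$.*

**Proof.** (i) The Hardy–Littlewood inequality $\int|fg|\le\int f^*g^*$ (see [13, Theorem 3.4]) and (2.2) give $J_u(w^*)\le J_u(w)$. By uniqueness, $(Tu)^*=Tu$.

(ii) Convexity of $|s|^p$ gives $E_\alpha(w)-E_\alpha(u)\le J_u(w)-J_u(u)$. For $w=Tu$, the right-hand side is negative unless $Tu=u$.

(iii) Let $z:=Tu_n-Tu$. Minimality gives $J_{u_n}'(Tu_n)z\le0\le J_u'(Tu)z$. We use the elementary inequality

$$(|\xi|^{q-2}\xi-|\eta|^{q-2}\eta)\cdot(\xi-\eta)\ge2^{2-q}|\xi-\eta|^q.$$

Together with (5.1), it gives

$$2^{2-q}K(z)\le\alpha\int(u_n^{p-1}-u^{p-1})z\le C\|u_n^{p-1}-u^{p-1}\|_{p'}\,K(z)^{1/p}.$$

Hence $K(z)\to0$.

(iv) Since $J_u$ is convex and $J_u'(u)=E_\alpha'(u)$, we have $Tu=u$ exactly when

$$E_\alpha'(u)(w-u)\ge0\qquad\text{for all }w\in D_m.$$

If $u$ and $\lambda$ are as in (iv), the left-hand side equals $\lambda(m-\int uw)\ge0$. Conversely, let $Tu=u$. If $\|u\|_2^2<m$, then $E_\alpha'(u)=0$. If $u\in S_m$, the multiplier rule for $J_u$ gives (1.1), and the choice $w=0$ gives $\lambda\ge0$. ∎

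**Proof of Theorem 1.3.** Let $v\in D_m^*\cap S_m$ be the local minimizer from Section 4 if $\alpha\le\alpha_0$, and a rearranged global minimizer if $\alpha>\alpha_0$. Both $0$ and $v$ are fixed by $T$, by Lemma 5.1 (iv).

Let $\Gamma$ be the set of continuous paths in $(D_m^*,d)$ from $0$ to $v$. It contains $t\mapsto tv$, and $T\circ\gamma\in\Gamma$ whenever $\gamma\in\Gamma$. We claim that

$$c:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E_\alpha(\gamma(t))>\max\{0,E_\alpha(v)\}.$$

If $\alpha\le\alpha_0$, every path crosses $\{K=\rho\}$, where $E_\alpha\ge\rho/(2q)\ge\sigma>E_\alpha(v)$. If $\alpha>\alpha_0$, then $E_\alpha(v)<0$. For a small fixed $\tau>0$, every path crosses $\{K=\tau\}$, where $E_\alpha\ge\tau/(2q)$ by (2.3). This proves the claim.

Choose $\gamma_n\in\Gamma$ with $\max E_\alpha\circ\gamma_n\to c$. Since $T^2\circ\gamma_n\in\Gamma$, some point $u_n$ on $\gamma_n$ satisfies

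$$c\le E_\alpha(T^2u_n)\le E_\alpha(Tu_n)\le E_\alpha(u_n)\le c+o(1).$$

By Lemmas 2.1 and 4.1, a subsequence of $(u_n)$ converges in $L^p$ to some $w\in D_m^*$. Put $u:=Tw$. By Lemma 5.1 (iii), $Tu_n\to u$ and $T^2u_n\to Tu$ in $d$. Hence $E_\alpha(Tu)=E_\alpha(u)=c>0$, and so $Tu=u\ne0$.

By Lemma 5.1 (iv), $u$ solves (1.1) with $\lambda\ge0$. Assumption (A) excludes $\lambda=0$, so $\lambda>0$ and $u\in S_m$. Lemma A.1 gives $u>0$. ∎

## Appendix A. Regularity, positivity and the Pohozaev identity

We apply De Giorgi's iteration [5] first to a solution and then to its difference quotients. No spatial cut-off is needed, because the equation holds on all of $\mathbf R^N$. Write

$$\mathcal A(\xi):=\xi+|\xi|^{q-2}\xi,\qquad f(t):=\alpha|t|^{p-2}t-\lambda t.$$

Then (1.1) reads $-\operatorname{div}\mathcal A(\nabla u)=f(u)$, and

$$(\mathcal A(\xi)-\mathcal A(\eta))\cdot(\xi-\eta)\ge|\xi-\eta|^2. \tag{A.1}$$

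**Lemma A.1.** *Every solution $u\in X$ of (1.1) is bounded, is Lipschitz continuous, and belongs to $H^2(\mathbf R^N)$. If $\lambda>0$, $u\ge0$ and $u\not\equiv0$, then $u>0$ everywhere.*

**Proof.**

**Step 1:** *Let $r\in\{2,q\}$, $s:=p_r$ and $L>0$. There is $\varepsilon=\varepsilon(N,r,L)>0$ with the following property. If $z\in X$ satisfies*

$$\int_{\{z>l\}}|\nabla z|^r\le L\int_{\{z>l\}}z^s\qquad\text{for all }l\ge1, \tag{A.2}$$

*and $\|(z-k)_+\|_s^s\le\varepsilon$ for some $k\ge1$, then $z\le2k$ almost everywhere.*

Set $k_j:=k(2-2^{-j})$, $z_j:=(z-k_j)_+$ and $I_j:=\|z_j\|_s^s$. On $\{z>k_{j+1}\}$ we have $1\le z\le2^{j+2}z_j$. Hence

$$\|z_{j+1}\|_2^2\le2^{(j+2)s}I_j,\qquad\|\nabla z_{j+1}\|_r^r\le L\,2^{(j+2)s}I_j.$$

Put $\kappa:=r/N$. By (2.1), $I_{j+1}\le\Lambda^{j+1}I_j^{1+\kappa}$ for some $\Lambda=\Lambda(N,r,L)>1$. Define $\varepsilon$ by $\varepsilon^\kappa\Lambda^{1+1/\kappa}=1$. Induction gives $I_j\le\varepsilon\Lambda^{-j/\kappa}\to0$, so $z\le2k$.

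**Step 2:** *$u$ is bounded.*

For $z=\pm u$, test the equation for $z$ with $(z-l)_+$. Since $2<p<p_q$, this gives (A.2) with $r=q$ and $L=\alpha+|\lambda|$. Step 1 applies once $k$ is large.

**Step 3:** *$u$ is Lipschitz and belongs to $H^2$.*

Let $L$ be a Lipschitz constant for $f$ on $[-\|u\|_\infty,\|u\|_\infty]$. For $h\ne0$ and $\delta>0$, put

$$z:=\delta\,\frac{u(\cdot+h)-u}{|h|},\qquad\text{so that }\|z\|_2\le\delta\|\nabla u\|_2.$$

Subtract the equations for $u(\cdot+h)$ and $u$, and test with $(z-l)_+$ and with $z$. By (A.1),

$$\int_{\{z>l\}}|\nabla z|^2\le L\int_{\{z>l\}}z^2\quad(l\ge1),\qquad\|\nabla z\|_2^2\le L\|z\|_2^2.$$

The first bound implies (A.2) with $r=2$. The second gives $\|z\|_{H^1}\le C\delta$ uniformly in $h$, so $u\in H^2$ and $\|z\|_{p_2}\le C\delta$. For a small $\delta$ independent of $h$, Step 1 with $k=1$ gives $z\le2$.

Thus, for every $h$, we have $u(\cdot+h)-u\le2|h|/\delta$ almost everywhere. By mollification, $u$ has a Lipschitz representative.

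**Step 4:** *Positivity.*

After a translation, $u\ge\eta>0$ on some ball $B_{2R}$. Let $\psi(x):=\eta e^{-\beta|x|}$. If $\beta$ is large, then for $|x|>R$,

$$\Delta\psi+\Delta_q\psi=\beta\psi\Big(\beta-\frac{N-1}{|x|}\Big)+(\beta\psi)^{q-1}\Big((q-1)\beta-\frac{N-1}{|x|}\Big)\ge\lambda\psi.$$

The function $\varphi:=(\psi-u)_+\in X$ vanishes on $B_{2R}$. Testing this inequality and (1.1) with $\varphi$ and subtracting, we obtain

$$\int\big(\mathcal A(\nabla\psi)-\mathcal A(\nabla u)\big)\cdot\nabla\varphi+\lambda\int\varphi^2\le-\alpha\int u^{p-1}\varphi\le0.$$

By (A.1), $\varphi=0$. Hence $u\ge\psi>0$. ∎

The following classical identity is needed only in Section 4.

**Lemma A.2.** *Every solution $u\in X$ of (1.1) satisfies*

$$\frac N2\lambda\|u\|_2^2=K(u)-NE_\alpha(u)\qquad\text{and}\qquad K(u)\le\frac N2\alpha\|u\|_p^p.$$

**Proof.** By Lemma A.1, $\mathcal A(\nabla u)$ and $f(u)$ lie in $L^2$, so all test functions in $H^1$ are admissible. The same lemma shows that

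$$\mathcal L:=\tfrac12|\nabla u|^2+\tfrac1q|\nabla u|^q+\tfrac\lambda2u^2-\tfrac\alpha p|u|^p\in L^1\cap W^{1,1}_{\rm loc}.$$

Testing with $V\cdot\nabla u$, where $V\in C_c^\infty(\mathbf R^N;\mathbf R^N)$, gives

$$\int\sum_{i,j}\mathcal A_i(\nabla u)\,\partial_iV_j\,\partial_ju=-\int V\cdot\nabla\mathcal L=\int\mathcal L\operatorname{div}V.$$

Take $V(x)=\zeta(x/R)\,x$, where $\zeta\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. Dominated convergence gives $K(u)=N\int\mathcal L$, which is the identity.

Testing (1.1) with $u$ gives $\lambda\|u\|_2^2=\alpha\|u\|_p^p-K(u)$. Since $E_\alpha\le\Psi\le K/2$, the identity then yields

$$\frac N2\alpha\|u\|_p^p=K(u)+N\Big(\frac{K(u)}2-E_\alpha(u)\Big)\ge K(u).\qquad∎$$
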